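\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\TV}{\mathrm{TV}}

\title{Stability of adversarial Markov chains without tail conditions,\\ and the critical speed of adaptation in MCMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains whose moves are controlled by an adversary on a set $K$, and whose transition kernel may be retuned by the adversary outside $K$ as well. For smooth families of comparable reversible kernels, we prove stability whenever the tuning parameter changes outside $K$ by at most $c_0/n$ at time $n$. The constant $c_0$ does not depend on the stationary distribution, and no drift, tail or bounded-jump condition is needed. At speed $c/n$ with $c$ large, the only possible failure is that the process leaves $K$ for good, and an example shows that this can happen. We deduce that certain adaptive Metropolis algorithms converge for every target density.
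\end{abstract}

\section{Introduction}

This paper asks how much control over a stable Markov chain can be handed to an adversary before stability is lost. Craiu, Gray, {\L}atuszy\'nski, Madras, Roberts and Rosenthal \cite{CGL} gave conditions under which a chain with bounded jumps stays bounded in probability when an adversary chooses its moves on a bounded set $K$. From these they deduced the convergence of adaptive Markov chain Monte Carlo (MCMC) algorithms that have bounded jumps and continuous densities, and that use one fixed kernel outside $K$. Rosenthal and Yang \cite{RY} later relaxed the continuity assumption.

We remove both of the other restrictions. Bounded jumps turn out to be easy to dispense with. The fixed kernel is the real issue, since an adversary who retunes the kernel in the tails can push the process outwards. Ideally, adaptation that dies away within a compact family of kernels would always be harmless. We show that this is false, and we find the speed at which it becomes true. For the families considered here, changes of size $c_0/n$ at time $n$ are harmless for \emph{every} stationary distribution, while changes of size $c/n$ with $c$ large can cause transience. Since $\sum c_0/n=\infty$, the harmless regime still lets the parameter wander forever.

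The question is related to random walks in changing environments \cite{ABGK}, for which Park and Ray \cite{PR} showed that recurrence survives adaptive changes satisfying a summability condition. Section~\ref{sec-setup} fixes the model, Section~\ref{sec-results} states the results, and Section~\ref{sec-counter} gives the counterexamples. The proofs occupy Sections~\ref{sec-facts}--\ref{sec-free}.

Section~\ref{sec-mcmc} treats adaptive MCMC and reviews the earlier convergence results. There we extend the convergence theorem of \cite{CGL} (Theorem~\ref{thm-mcmc}), and apply our results to adaptive Metropolis algorithms (Corollary~\ref{cor-am}) and adaptive Gibbs samplers (Corollary~\ref{cor-gibbs}).

\section{Formal setup and assumptions}\label{sec-setup}

Let $\X$ be a Borel subset of a complete separable metric space, with a probability measure $\pi$. All sets and functions below are measurable. We write $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$, and use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\pi)$. Let $\Y\subseteq\R^p$ be compact, let $\{P_\gamma\}_{\gamma\in\Y}$ be a jointly measurable family of Markov kernels, and let $P$ be a reference kernel. All of these kernels leave $\pi$ invariant.

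Fix a set $K$ with $\pi(K)>0$. The adversarial process is a sequence $(X_n,\Gamma_n)\in\X\times\Y$, adapted to a filtration $\{\G_n\}$, with $X_0\in K$ and
\begin{equation}\label{eq-follow}
\P(X_{n+1}\in A\mid\G_n)=P_{\Gamma_n}(X_n,A)\qquad\text{whenever }X_n\notin K.
\end{equation}
Thus the adversary may choose $\Gamma_n$ after seeing $X_n$ and the whole past. From a state in $K$ the adversary also chooses the next move, subject only to a bound on how it exits:

\begin{itemize}
\item[(B1)] There are $M<\infty$ and $r\ge1$ such that, whenever $X_n\in K$,
\[
\P(X_{n+1}\in A\mid\G_n)\le M\int_K\pi(dx)P^r(x,A),\qquad A\subseteq K^c.
\]
\end{itemize}
Some restriction on the exits is needed, by the counterexamples in \cite[Section 4]{CGL}.

We say that the adversary has \emph{speed} $c$ if there is a nonrandom $n_0$ such that
\begin{equation}\label{eq-speed}
|\Gamma_n-\Gamma_{n-1}|\le c/n\qquad\text{whenever } n\ge n_0\text{ and }X_n\notin K.
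\end{equation}
At times when $X_n\in K$, the parameter may change arbitrarily.

When the kernel varies outside $K$, we shall use two assumptions on the family.
\begin{itemize}
\item[(B2)] Each $P_\gamma$ is reversible with respect to $\pi$, and is a nonnegative operator on $L^2(\pi)$.
\item[(B3)] $P=P_{\gamma_0}$ for some $\gamma_0\in\Y$, and $P_\gamma(x,dy)=w_\gamma(x,y)P(x,dy)$ for $y\ne x$. There are $\kappa\ge1$ and $\rho>0$ such that $w_\gamma\ge1/\kappa$ for $\gamma\in\Y$, and such that $\gamma\mapsto w_\gamma(x,y)$ extends holomorphically to $\{z\in\mathbf C^p:\operatorname{dist}(z,\Y)<\rho\}$, with $w_z(x,y)=w_z(y,x)$ and $|w_z(x,y)|\le\kappa$.
\end{itemize}
Nonnegativity holds for any reversible kernel that stays put with probability at least $1/2$. Neither assumption says anything about how fast the kernels mix. In Section~\ref{sec-mcmc} we verify both for Metropolis and Gibbs kernels with an arbitrary target.

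Our aim is to bound $\P(X_n\in A)$, uniformly in $n$, by a quantity that vanishes with $\pi(A)$, for all $A\subseteq K^c$. When $K$ is bounded, this implies that $\{X_n\}$ is bounded in probability.

\section{Main results}\label{sec-results}

\subsection{A first result, for a fixed kernel}

If the kernel outside $K$ is fixed, then (B1) alone is enough.

\begin{prop}\label{prop-fixed}
Suppose that $P_\gamma(x,\cdot)=P(x,\cdot)$ for all $\gamma\in\Y$ and $x\notin K$, and that \textup{(B1)} holds. Then $\P(X_n\in A)\le Mr\,\pi(A)$ for all $n$ and all $A\subseteq K^c$.
\end{prop}

The proof, in Section~\ref{sec-main}, is a short application of Kac's formula \cite{Kac}.

\begin{rem}\label{rem-old}
In \cite{CGL} the jumps are bounded by $D$, and $K_D$ denotes the $D$-neighbourhood of $K$. Theorem 5(a) there assumes that exits from $K_D$ are dominated by a multiple of a measure $\mu_*$, and that $P^m(x,\cdot)\ge\epsilon\mu_*$ for $x\in O=K_{2D}\setminus K_D$. Its proof also uses that $K_D$ and $O$ have positive $\pi$-measure. Ergodicity then gives an $a$ with $\int_{K_D}\pi(dx)P^a(x,O)>0$, so (B1) holds for the set $K_D$ with $r=a+m$. Thus Proposition~\ref{prop-fixed} contains that result, with a stronger conclusion.
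\end{rem}

\subsection{A result allowing adaptation in the tails}

Let $\Rec$ be the event that $X_n\in K$ for infinitely many $n$. Our main result is the following.

\begin{thm}\label{thm-main}
Assume \textup{(B1)--(B3)}, and let the adversary have speed $c<\infty$. There are constants $c_0=c_0(\Y,\kappa,\rho)>0$ and $C=C(\Y,\kappa,\rho,M,r,c,n_0)<\infty$ such that the following hold for every $A\subseteq K^c$.
\begin{itemize}
\item[\textup{(a)}] If $c\le c_0$, then $\P(\Rec)=1$ and
\[
\sup_n\P(X_n\in A)\le C\sqrt{\pi(A)}.
\]
\item[\textup{(b)}] For any $c$, we have $\limsup_n\P(X_n\in A)\le C\sqrt{\pi(A)}+\P(\Rec^c)$, and
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\one_A(X_n)\le C\sqrt{\pi(A)}\qquad\text{a.s.\ on }\Rec.
\]
\end{itemize}
\end{thm}

Section~\ref{sec-main} contains the proof. Note that neither constant depends on $\pi$.

\subsection{A result with no distinguished set}

If the parameter moves slowly everywhere, then $K$ and (B1) can be dropped, and we obtain convergence. We call a kernel \emph{Harris ergodic} if its $n$-step law from every starting point converges to $\pi$ in total variation.

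\begin{thm}\label{thm-free}
Assume \textup{(B2)} and \textup{(B3)}, with each $P_\gamma$ Harris ergodic. Suppose that \eqref{eq-follow} and \eqref{eq-speed} hold with $K=\varnothing$ and $c\le c_0$, and let $(X_0,\Gamma_0)$ be arbitrary. Write $\mu_n$ for the law of $X_n$. If $\mu_0\ll\pi$, or more generally if the mass of the $\pi$-singular part of $\mu_n$ tends to $0$, then $\|\mu_n-\pi\|_{\TV}\to0$.
\end{thm}

We prove this in Section~\ref{sec-free}. The condition on the singular part is clearly necessary.

\subsection{Sharpness}

The smallness of $c$ cannot be dropped, and neither can (B3).

\begin{prop}\label{prop-counter}
\textup{(a)} There is a process on a subset of $\mathbf Z^2$, with nearest-neighbour jumps, that satisfies every hypothesis of Theorem~\ref{thm-free} except that $c$ is a large constant, and for which $|X_n|\to\infty$ with positive probability. It also satisfies \textup{(B1)} with $K=\{X_0\}$.

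\textup{(b)} There is an open set $\X\subseteq\R^2$ of finite area with the following property. For every $c>0$, there is an adaptive Metropolis algorithm for the uniform distribution on $\X$, with Gaussian proposals $N(X_n,\operatorname{diag}(1/\Gamma_n,1/(3-\Gamma_n)))$, $\Gamma_n\in[1,2]$ and $|\Gamma_n-\Gamma_{n-1}|\le c/n$, for which $|X_n|\to\infty$ with positive probability.
\end{prop}

So $1/n$ is the critical speed. We do not determine the best constant $c_0$, and the value given by our proof is small.

\section{Counterexamples to prove Proposition~\ref{prop-counter}}\label{sec-counter}

In the first example, one coordinate serves as a clock that slows the chain down, so that the adversary usually has time to retune between moves of the other coordinate. The alternation according to parity is borrowed from the transient adaptive Gibbs sampler of \cite{LRR}, whose parameter moves much faster than ours.

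\begin{exa}
We first work on $\{0,1,2,\dots\}\times\mathbf Z$. Let $\Y=[1/4,3/4]$ and $\epsilon=1/1280$. Put $a_\gamma(y)=\gamma$ for even $y$, and $a_\gamma(y)=1-\gamma$ for odd $y$. At the state $(m,y)$, a bell rings with probability $2^{-m}$. If it rings, the chain moves to
\[
\begin{array}{llcll}
(m+1,y)&\text{with probability }8\epsilon,&\quad&(m,y+1)&\text{with probability }a_\gamma(y)/4,\\[2pt]
(m-1,y)&\text{with probability }\epsilon\one_{m\ge1},&&(m,y-1)&\text{with probability }a_\gamma(y-1)/2.
\end{array}
\]
In all other cases it stays put, which has probability at least $1/2$. These kernels are reversible for the weights $16^m2^{-y}$. We start at $(0,0)$. At time $n$ the adversary moves the parameter by $c/n$ towards $3/4$ if the current $y$ is even, and towards $1/4$ if it is odd, stopping at the endpoint. Here $c\ge1$ will be chosen below.

Let $T_i$ be the time just after the $i$th ring, with $T_0=0$, and write $X_{T_i}=(m_i,y_i)$. Given $\G_{T_i}$, the gap $J=T_{i+1}-T_i$ is geometric with mean $2^{m_i}$, and is independent of $m_{i+1}-m_i$. Put $Z_i=2^{-m_i}T_i$, so that
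\[
Z_{i+1}=(Z_i+2^{-m_i}J)\,2^{-(m_{i+1}-m_i)}.
\]
We have $\E[4^{-(m_{i+1}-m_i)}\mid\G_{T_i}]\le1-3\epsilon=:\theta^2$. Hence
\[
\E[Z_{i+1}\mid\G_{T_i}]\le\theta(Z_i+1),\qquad (\E Z_{i+1}^2)^{1/2}\le\theta\bigl((\E Z_i^2)^{1/2}+\sqrt2\bigr).
\]
So $\{Z_i\}$ is bounded in $L^2$, and the strong law for martingale differences gives
\begin{equation}\label{eq-Z}
\limsup_{N\to\infty}\frac1N\sum_{i\le N}Z_i\le\frac{\theta}{1-\theta}\qquad\text{a.s.}
\end{equation}

Let $i\ge1$. If $J\ge T_i/c$, then before the next ring the adversary can move the parameter a distance $cJ/(T_i+J)\ge1/2$, so it reaches the desired endpoint. In that case $y_{i+1}-y_i$ has conditional mean $3/16-1/8=1/16$. In any case this mean is at least $-5/16$. Since $\P(J<T_i/c\mid\G_{T_i})\le Z_i/c$, we get
\[
\E\bigl[(y_{i+1}-5m_{i+1})-(y_i-5m_i)\mid\G_{T_i}\bigr]\ge\frac1{16}-\frac{3Z_i}{8c}-40\epsilon=\frac1{32}-\frac{3Z_i}{8c}.
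\]
Choose $c>12\theta/(1-\theta)$. Then \eqref{eq-Z} and the same strong law show that $y_i-5m_i\to\infty$ a.s. In particular there is an integer $b\ge0$ such that, with probability at least $1/2$, the process never leaves the wedge $\X=\{(m,y):m\ge0,\ y\ge5m-b\}$.

Now take $\X$ as the state space, suppressing all moves out of it. The total weight of $\X$ is $\sum_m16^m2^{b+1-5m}<\infty$, so the weights normalize to a stationary distribution $\pi$. The restricted kernels are irreducible and aperiodic, and satisfy (B2). They satisfy (B3) with $\gamma_0=1/2$, $\kappa=2$ and $\rho=1/4$, and (B1) holds for $K=\{(0,0)\}$ with $r=1$. With probability at least $1/2$ the restricted process coincides with the original one, and so tends to infinity. This proves part (a).
\end{exa}

The second example exploits the fact that a tiny change of variance greatly changes the probability of a long Gaussian jump.

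\begin{exa}
Let $v_i=(1,0)$ for odd $i$ and $v_i=(0,1)$ for even $i$. Put $z_1=0$ and $z_{i+1}=z_i+iv_i$. Let $S_i$ be the open disc with centre $z_i$ and radius $1/(4i)$, and let $\X=\bigcup_iS_i$. A proposal is accepted exactly when it lies in $\X$.

While the process is in $S_i$, write $g\in[1,2]$ for the precision (inverse variance) of the proposal in the backward direction $v_{i-1}$. The precision in the forward direction $v_i$ is then $3-g$. At each time $n$ the adversary raises $g$ by $c/n$, stopping at $2$.

Put $t_i=i^2e^{i^2/2}$. From any point of $S_i$, $i\ge4$, let $p^+$ be the probability of moving to $S_{i+1}$, and $p^-$ the probability of moving to a disc other than $S_i$ and $S_{i+1}$. Then
\begin{equation}\label{eq-pm}
C^{-1}\le p^+\,t_i\,e^{(2-g)i^2/2}\le C,\qquad p^-\le Ct_{i-1}^{-1}e^{-(g-1)(i-1)^2/2}.
\end{equation}
Indeed, the discs $S_{i\pm1}$ have area of order $i^{-2}$, and for jumps to them the exponent of the Gaussian density differs by $O(1)$ from its value for a jump between the centres. A jump to any other disc changes both coordinates by at least $i-3$, so such jumps have total probability $O(e^{-3(i-3)^2/2})$.

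Suppose that the process arrives in $S_i$ at a time $T_i\ge1$, with $g=1$ before that time's update. Say that stage $i$ \emph{succeeds} if the process stays in $S_i$ until $g=2$, and the next disc it visits is $S_{i+1}$. It then arrives in $S_{i+1}$ with the new $g$ equal to $1$. During the stage $g\ge\min\{2,1+c\log((n+1)/T_i)\}$ at time $n$, so $g$ reaches $2$ by time $\lambda T_i$, where $\lambda=e^{1/c}$. By \eqref{eq-pm}, for large $i$ the conditional probability of failure is at most
\begin{equation}\label{eq-fail}
\frac C{t_{i-1}}\sum_{n\ge T_i}\Bigl(\frac{T_i}n\Bigr)^{c(i-1)^2/2}+\frac{C\lambda T_i}{t_i}+Ce^{i-(i-1)^2/2}\le\frac{C'}{i^2}\Bigl(1+\frac{T_i}{t_{i-1}}\Bigr),
\end{equation}
where $C'$ depends only on $c$. The three terms account for a wrong exit while $g<2$, a forward exit while $g<2$, and a wrong exit once $g=2$.

Take $i_0$ large, and let $X_0\sim\pi$. Choose $\Gamma_0$ so that the precision in direction $v_{i_0-1}$ is $1$, and condition on $\{X_1\in S_{i_0}\}$, which has positive probability. So $T_{i_0}=1$. Let $G_i$ be the event that stages $i_0,\dots,i-1$ succeed. By \eqref{eq-pm},
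\[
\E[T_{i+1};G_{i+1}]\le\lambda\,\E[T_i;G_i]+Ct_i .
\]
Since $t_i\ge2\lambda t_{i-1}$ for $i\ge i_0$, induction gives $\E[T_i;G_i]\le2Ct_{i-1}$. By \eqref{eq-fail}, the probability that some stage fails is $O(\sum_{i\ge i_0}i^{-2})$, which is less than $1$ for large $i_0$. If none fails, then $|X_n|\to\infty$. This proves part (b).
\end{exa}

\section{Some facts about comparable kernels}\label{sec-facts}

In this section we assume (B2) and (B3), and allow $K$ to be empty. Let $H$ be the space of complex functions in $L^2(\pi)$ that vanish on $K$. Let $U\subseteq\mathbf C^p$ be the set of points at distance less than $\rho/(4\kappa^2)$ from $\Y$, and let $\omega$ be the uniform probability measure on $U$. For $z\in U$ and $f\in H$, define
\[
Q_zf(x)=\one_{K^c}(x)\Bigl\{f(x)+\int[f(y)-f(x)]\,w_z(x,y)P(x,dy)\Bigr\},\qquad L_z=I-Q_z .
\]
For $\gamma\in\Y$, the operator $Q_\gamma$ is $P_\gamma$ killed on entering $K$, and $0\le L_\gamma\le I$ by (B2). If $f$ is bounded, then $z\mapsto Q_z^jf(x)$ is holomorphic on $U$ for every $x$ and $j$. By symmetry,
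\begin{equation}\label{eq-form}
\langle L_zf,g\rangle=\frac12\iint[f(x)-f(y)]\,\overline{[g(x)-g(y)]}\,w_z(x,y)\,\pi(dx)P(x,dy).
\end{equation}
Put $L=L_{\gamma_0}$ and $\En(f)=\langle Lf,f\rangle$. Then \eqref{eq-form} gives $\kappa^{-1}L\le L_\gamma\le\kappa L$ and $\En(|f|)\le\En(f)$.

In place of a rate of convergence, we shall use the quantities
\[
e_j(f)=\|L^{1/2}(I+jL)^{-1}f\|,\qquad j=0,1,2,\dots
\]
By the spectral theorem they are nonincreasing in $j$, with $e_0(f)=\En(f)^{1/2}$ and $e_{\lfloor j/2\rfloor}(f)\le2e_j(f)$. Since $\sum_{j\ge0}s(1+js)^{-2}\le2$ for $0\le s\le1$, we also have
\begin{equation}\label{eq-square}
\sum_{j\ge0}e_j(f)^2\le2\|f\|^2,\qquad\text{and so}\qquad e_j(f)\le\sqrt{2/(j+1)}\,\|f\|.
\end{equation}
The next lemma shows that this one sequence controls the whole family. The contour integral step in its proof is the standard argument for operators satisfying Ritt's resolvent condition \cite{Lyu,NZ}.

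\begin{lem}\label{lem-energy}
For $f,g\in H$, $j\ge0$, $z\in U$ and $\gamma\in\Y$,
\begin{align}
\En(Q_z^jf)^{1/2}&\le1344\,\kappa\,e_j(f),\label{eq-energy}\\
|\langle L_\gamma g,Q_\gamma^jf\rangle|&\le C(\kappa)\,e_j(g)\,e_j(f).\label{eq-bilinear}
\end{align}
\end{lem}

\begin{proof}
Given $z$, choose $\gamma\in\Y$ with $|z-\gamma|<\rho/(4\kappa^2)$. The Schwarz lemma gives $|w_z-w_\gamma|\le2\kappa|z-\gamma|/\rho\le w_\gamma/2$. By \eqref{eq-form} and Cauchy--Schwarz, the form of $L_z-L_\gamma$ is bounded by $\frac12\|L_\gamma^{1/2}f\|\,\|L_\gamma^{1/2}g\|$. So there is an operator $B$ with $\|B\|\le1/2$ and $L_z=L_\gamma^{1/2}(I+B)L_\gamma^{1/2}$. Put $T=I-L_\gamma(I+B)$. Then
\begin{equation}\label{eq-inter}
L_\gamma^{1/2}Q_z^j=T^jL_\gamma^{1/2},\qquad L_\gamma^{1/2}Q_z^jL_\gamma^{1/2}=T^j(I-T)(I+B)^{-1}.
\end{equation}

For $|\zeta|>1$ and $0\le q\le1$ we have $1-q\le|\zeta-q|$, and hence $|\zeta-1|\le2|\zeta-q|$. Therefore $\|(\zeta-Q_\gamma)^{-1}L_\gamma\|\le1$ and $\|(\zeta-Q_\gamma)^{-1}\|\le2/|\zeta-1|$. Since
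\[
\zeta-T=(\zeta-Q_\gamma)\bigl[I+(\zeta-Q_\gamma)^{-1}L_\gamma B\bigr],
\]
the operator $\zeta-T$ is invertible, with $\|(\zeta-T)^{-1}\|\le4/|\zeta-1|$. It follows that $\|(I-T)(\zeta-T)^{-1}\|\le5$. Now use the Cauchy formulas
\[
(j+1)T^j=\frac1{2\pi i}\oint\zeta^{j+1}(\zeta-T)^{-2}d\zeta,\qquad\binom{j+2}2T^j=\frac1{2\pi i}\oint\zeta^{j+2}(\zeta-T)^{-3}d\zeta
\]
on the circle $|\zeta|=1+1/(j+1)$. On this circle $|\zeta|^{j+2}\le4$ and $\frac1{2\pi}\oint|\zeta-1|^{-2}|d\zeta|\le j+1$. We obtain $\|T^j\|\le64$ and $\|T^j(I-T)\|\le640/(j+1)$.

Since $L\le\kappa L_\gamma$, we can write $L^{1/2}=SL_\gamma^{1/2}=L_\gamma^{1/2}S^*$ with $\|S\|\le\sqrt\kappa$. So \eqref{eq-inter} yields, for $h\in H$,
\[
\|L^{1/2}Q_z^jh\|\le64\kappa\|L^{1/2}h\|,\qquad\|L^{1/2}Q_z^jL^{1/2}\|\le1280\kappa/(j+1).
\]
Take $h=(I+jL)^{-1}f$. Then $f=h+jL^{1/2}(L^{1/2}h)$ and $\|L^{1/2}h\|=e_j(f)$, which gives \eqref{eq-energy}.

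For \eqref{eq-bilinear}, write the inner product as $\langle L_\gamma Q_\gamma^{\lfloor j/2\rfloor}g,Q_\gamma^{\lceil j/2\rceil}f\rangle$, and apply Cauchy--Schwarz, $L_\gamma\le\kappa L$ and \eqref{eq-energy}.
\end{proof}

The parameter may depend on the current state, so we need bounds that hold for all parameters at once. This is where holomorphy is used.

\begin{lem}\label{lem-holo}
There is $C_0=C_0(\Y,\kappa,\rho)$ such that every holomorphic function $F$ on $U$ satisfies
\[
|F(\gamma)|\le C_0\int|F|\,d\omega,\qquad|F(\gamma)-F(\gamma')|\le C_0|\gamma-\gamma'|\int|F|\,d\omega,\qquad\gamma,\gamma'\in\Y.
\]
\end{lem}

\begin{proof}
Let $a=\rho/(8\kappa^2)$. The mean value property on balls of radius $a$ bounds $|F|$ by a constant times $\int|F|\,d\omega$ throughout the $a$-neighbourhood of $\Y$. This gives the first claim, and the second when $|\gamma-\gamma'|\ge a$. When $|\gamma-\gamma'|<a$, the second follows from the Schwarz lemma.
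\end{proof}

We can now define the constant of Theorems~\ref{thm-main} and~\ref{thm-free}:
\[
\Lambda=1344\,\kappa\,C_0,\qquad c_0=1/(4\Lambda).
\]
Let $\delta_k=c/k$ for $k\ge n_0$, and $\delta_k=\operatorname{diam}\Y$ for $1\le k<n_0$. Thus $\delta_k\le C/k$ for all $k$. From here on, $C$ denotes a constant that may change from line to line, but does not depend on times, test functions or the set $A$.

\begin{lem}\label{lem-gronwall}
Let $c\le c_0$. Suppose that nonnegative numbers $b(t)$ satisfy
\begin{equation}\label{eq-volterra}
b(t)\le C\sqrt t+\Lambda\sum_{k=1}^{t-1}\delta_kb(k),\qquad t\ge1.
\end{equation}
Then $\sum_{k=1}^{t-1}\delta_kb(k)e_{t-k}(f)\le C\|f\|$ for all $t$ and all $f\in H$.
\end{lem}

\begin{proof}
Absorbing the terms with $k<n_0$ into the constant, we get $b(t)\le C'\sqrt t+\frac14\sum_{k<t}b(k)/k$. As $\sum_{k<t}k^{-1/2}\le2\sqrt t$, induction gives $b(t)\le2C'\sqrt t$. By \eqref{eq-square}, the sum in question is at most $C\|f\|\sum_{k<t}k^{-1/2}(t-k)^{-1/2}\le C\|f\|$.
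\end{proof}

\section{Proof of Proposition~\ref{prop-fixed} and Theorem~\ref{thm-main}}\label{sec-main}

Both proofs decompose the process according to its last visit to $K$.

\begin{proof}[Proof of Proposition~\ref{prop-fixed}]
Let $Q$ be the restriction of $P$ to $K^c$, and put $\pi_K=\pi(\cdot\cap K)$ and $\nu=(\pi_KP)|_{K^c}$. Stationarity gives $\pi|_{K^c}=\nu+\pi|_{K^c}Q$, and iterating gives $\sum_{j\ge0}\nu Q^j\le\pi$. Since $\pi_KP^a\le\pi$ for every $a$, a last-visit decomposition gives $(\pi_KP^r)|_{K^c}\le\sum_{i<r}\nu Q^i$. The same decomposition for $\{X_n\}$, together with (B1), now yields
\[
\P(X_n\in A)\le M\sum_{j\ge0}\sum_{i<r}\nu Q^{i+j}(A)\le Mr\,\pi(A).\qedhere
\]
\end{proof}

We turn to Theorem~\ref{thm-main}. If $X_n\in K$, let $\ell_n\in\{0,1,\dots,\infty\}$ be the number of consecutive times after $n$ that the process spends outside $K$. If $X_n\notin K$, let $\ell_n=0$. Put $u=\one_{K^c}$ and $e_j=e_j(u)$.

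Fix $n$ and an event $G\in\G_n$ with $G\subseteq\{X_n\in K\}$ and $\P(G)>0$. Define
\[
\nu_j(f)=\E\bigl[f(X_{n+1+j})\one_{\ell_n>j}\mid G\bigr].
\]
Let $\beta_j$ be the least constant such that $\nu_j(|f|)\le\beta_j\En(f)^{1/2}$ for all bounded $f$ vanishing on $K$.

\begin{lem}\label{lem-exc}
For every bounded $f\ge0$ vanishing on $K$, and every $j\ge0$,
\begin{align}
\nu_j(f)&\le Ce_je_j(f)+\Lambda\sum_{i<j}\delta_{n+1+i}\,\beta_i\,e_{j-i}(f),\label{eq-nu}\\
\beta_j&\le Ce_j+\Lambda\sum_{i<j}\delta_{n+1+i}\,\beta_i,\label{eq-beta}
\end{align}
where $C$ does not depend on $n$ or $G$.
\end{lem}

\begin{proof}
For $0\le i\le j$, put
\[
V_i=Q_{\Gamma_{n+1+i}}^{j-i}f(X_{n+1+i})\one_{\ell_n>i},\qquad V_i'=Q_{\Gamma_{n+i}}^{j-i}f(X_{n+1+i})\one_{\ell_n>i}.
\]
By \eqref{eq-follow}, $\E[V'_{i+1}\mid G]=\E[V_i\mid G]$. Also $V_j=V_j'$. Hence
\begin{equation}\label{eq-tele}
\nu_j(f)=\E[V_0'\mid G]+\sum_{i<j}\E[V_i-V_i'\mid G].
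\end{equation}
On $\{\ell_n>i\}$ we have $X_{n+1+i}\notin K$, so the two parameters differ by at most $\delta_{n+1+i}$. By Lemma~\ref{lem-holo}, the definition of $\beta_i$, and \eqref{eq-energy},
\[
\E[V_i-V_i'\mid G]\le C_0\delta_{n+1+i}\int\nu_i(|Q_z^{j-i}f|)\,\omega(dz)\le\Lambda\,\delta_{n+1+i}\,\beta_i\,e_{j-i}(f).
\]

It remains to bound the first term of \eqref{eq-tele}. By reversibility, the measure $\int_K\pi(dx)P^r(x,\cdot)$ has density $P^r\one_K$ with respect to $\pi$. For each $\gamma$, (B3) gives $P\le I+\kappa P_\gamma$ on nonnegative functions. Also, on $K^c$, the function $u-Q_\gamma^ru$ is the probability that the $P_\gamma$-chain hits $K$ within $r$ steps. So on $K^c$,
\[
P^r\one_K\le(I+\kappa P_\gamma)^r\one_K\le(1+\kappa)^r(u-Q_\gamma^ru)=(1+\kappa)^r\sum_{i<r}Q_\gamma^iL_\gamma u.
\]
Since $\Gamma_n$ is $\G_n$-measurable, (B1) and \eqref{eq-bilinear} give
\[
\E[V_0'\mid G]\le M(1+\kappa)^r\sup_{\gamma\in\Y}\sum_{i<r}\langle L_\gamma u,Q_\gamma^{i+j}f\rangle\le Ce_je_j(f).
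\]
This proves \eqref{eq-nu}. To get \eqref{eq-beta}, apply \eqref{eq-nu} to $|f|$ and use $e_k(|f|)\le\En(|f|)^{1/2}\le\En(f)^{1/2}$. In particular each $\beta_j$ is finite, by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(a)}]
Take $G=\{X_n\in K\}$, and write $\beta_j^{(n)}$ for the corresponding constants. Times $n$ with $\P(G)=0$ may be ignored. By \eqref{eq-beta} and induction,
\[
\beta_j^{(n)}\le C\prod_{i<j}(1+\Lambda\delta_{n+1+i})\le C(j+1)^{1/4}.
\]
So \eqref{eq-nu} with $f=u$, together with \eqref{eq-square}, gives
\[
\P(\ell_n>j\mid G)\le\frac C{j+1}+C\sum_{i<j}(i+1)^{-3/4}(j-i)^{-1/2}\longrightarrow0\qquad(j\to\infty).
\]
Thus every $\ell_n$ is a.s.\ finite. As $X_0\in K$, this shows that $\P(\Rec)=1$.

Next put $b(t)=\sum_{n<t}\P(X_n\in K)\beta^{(n)}_{t-n-1}$. Take $j=t-n-1$ in \eqref{eq-beta}, multiply by $\P(X_n\in K)$, and sum over $n<t$. Since $\sum_{j<t}e_j\le C\sqrt t$, we obtain \eqref{eq-volterra}. Summing \eqref{eq-nu} in the same way, with $f=\one_A$, gives
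\[
\P(X_t\in A)\le C\sum_{j<t}e_je_j(\one_A)+\Lambda\sum_{k=1}^{t-1}\delta_kb(k)e_{t-k}(\one_A).
\]
Both sums are at most $C\|\one_A\|=C\sqrt{\pi(A)}$, the first by Cauchy--Schwarz and \eqref{eq-square}, and the second by Lemma~\ref{lem-gronwall}.
\end{proof}

When $c$ is large, we can still control an excursion that starts at time $n$ during its first $n$ steps.

\begin{lem}\label{lem-short}
For each $A\subseteq K^c$ there are nonrandom numbers $s_j(A)$, with $\sum_{j\ge0}s_j(A)\le C\sqrt{\pi(A)}$, such that
\[
\P(\ell_n>j,\ X_{n+1+j}\in A\mid\G_n)\le s_j(A)\qquad\text{for all }0\le j\le n.
\]
\end{lem}

\begin{proof}
For a sequence $(a_j)$, write $\bar a_j=(a_0+\dots+a_j)/(j+1)$. If $(a_j)$ is nonincreasing, then so is $(\bar a_j)$, and $a_j\le\bar a_j$. Hardy's inequality states that $\sum\bar a_j^2\le4\sum a_j^2$. Let $\tilde e_j$ be the result of averaging $(e_j)$ twice in this way.

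Let $j\le n$, and note that $\delta_{n+1+i}\le C/(n+1)$. By \eqref{eq-beta}, the sums $S_j=\sum_{i<j}\beta_i$ satisfy $S_{j+1}\le(1+C/(n+1))S_j+Ce_j$. Hence $S_j\le C\sum_{i<j}e_i$, and then \eqref{eq-beta} gives $\beta_j\le C\bar e_j$. Substituting in \eqref{eq-nu},
\[
\nu_j(\one_A)\le Ce_je_j(\one_A)+\frac C{j+1}\sum_{i\le j}\bar e_i\,e_{j-i}(\one_A)\le C\,\tilde e_j\,\bar e_j(\one_A)=:s_j(A).
\]
The second step is Chebyshev's sum inequality, which applies because $\bar e_i$ is nonincreasing and $e_{j-i}(\one_A)$ is nondecreasing in $i$. As $G$ was arbitrary, the conditional bound follows. The bound on $\sum_js_j(A)$ follows from Cauchy--Schwarz, Hardy's inequality and \eqref{eq-square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(b)}]
Write $s_j=s_j(K^c)$. Since $\sum_n\P(\ell_n>n)\le\sum_ns_n<\infty$, almost surely $\ell_n\le n$ for all large $n$. On $\Rec$, every $\ell_n$ is also finite. Call a time $t$ \emph{late} if $t=n+1+j$ for some $n,j$ with $n<j<\ell_n$. We have shown that, a.s.\ on $\Rec$, only finitely many times are late. By Lemma~\ref{lem-short},
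\[
\P(X_t\in A)\le\sum_js_j(A)+\P(t\text{ is late}),
\]
and the last term has limit superior at most $\P(\Rec^c)$. This proves the first claim.

For the second, put $Y_n=\sum_{j\le n}\one\{\ell_n>j,\ X_{n+1+j}\in A\}$. Let $\tau_n$ be the first time $k\ge n$ with $X_k\in K$, and let $\mathcal H_n=\G_{\tau_n}$. Then $Y_n$ is $\mathcal H_{n+1}$-measurable and vanishes unless $\tau_n=n$. So $\E[Y_n\mid\mathcal H_n]=\E[Y_n\mid\G_n]\le C\sqrt{\pi(A)}$. Moreover $Y_n\le\min(\ell_n,n+1)$, whence
\[
\sum_{n\ge1}\frac{\E Y_n^2}{n^2}\le\sum_{n\ge1}\frac1{n^2}\sum_{j\le n}(2j+1)s_j\le C\sum_js_j<\infty.
\]
The strong law for martingale differences gives $\limsup_NN^{-1}\sum_{n\le N}Y_n\le C\sqrt{\pi(A)}$ a.s. Every visit to $A$ up to time $N$ is either late or counted in $\sum_{n\le N}Y_n$, and the claim follows.
\end{proof}

\begin{rem}
Suppose that $\Gamma_n=\Gamma_{n-1}$ whenever $X_n\notin K$. Then the sum in \eqref{eq-tele} vanishes, and Lemma~\ref{lem-energy} is needed only for $z\in\Y$. So in this case Theorem~\ref{thm-main} holds for an arbitrary parameter space, with the holomorphy in (B3) replaced by $\kappa^{-1}\le w_\gamma\le\kappa$.
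\end{rem}

\section{Proof of Theorem~\ref{thm-free}}\label{sec-free}

Here $K=\varnothing$, so $Q_\gamma=P_\gamma$. Since there is no set on which test functions vanish, we centre them with respect to the initial law instead. Let $W_m=\{x:\|P^m(x,\cdot)-\pi\|_{\TV}\le1/4\}$. These sets increase to $\X$.

\begin{lem}\label{lem-warm}
In the setting of Theorem~\ref{thm-free}, suppose that $\mu_0$ has a bounded density $h$ with respect to $\pi$, and is concentrated on some $W_m$. Then $\mu_t(A)\le C\sqrt{\pi(A)}$ for all $t$ and $A$, where $C$ may depend on $h$ and $m$.
\end{lem}

\begin{proof}
Let $b(t)$ be the least constant such that $\mu_t(|f-\mu_0(f)|)\le b(t)\En(f)^{1/2}$ for all bounded complex $f$. We first check that $b(0)<\infty$. Put $\phi(x)=\int|f(x)-f(y)|P^m(x,dy)$. For $x,x'\in W_m$, the laws $P^m(x,\cdot)$ and $P^m(x',\cdot)$ have a common component of mass at least $1/2$. So $|f(x)-f(x')|\le2\phi(x)+2\phi(x')$. By the triangle inequality, stationarity and \eqref{eq-form}, $\pi(\phi)\le m\sqrt{2\En(f)}$. Thus $b(0)\le4\sqrt2\,m\sup h$.

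Now put $F_z^j=Q_z^jf-\mu_0(Q_z^jf)$, which is holomorphic in $z$. By \eqref{eq-follow}, for $1\le k\le t$,
\[
\E\bigl[F^{t-k}_{\Gamma_{k-1}}(X_k)\mid\G_{k-1}\bigr]=F^{t-k+1}_{\Gamma_{k-1}}(X_{k-1})-\mu_0\bigl(L_{\Gamma_{k-1}}Q_{\Gamma_{k-1}}^{t-k}f\bigr).
\]
Telescoping, and noting that $F_z^0=f-\mu_0(f)$ for all $z$, we get
\[
\mu_t(f)-\mu_0(f)=\E F^t_{\Gamma_0}(X_0)-\sum_{k=1}^t\E\,\mu_0\bigl(L_{\Gamma_{k-1}}Q_{\Gamma_{k-1}}^{t-k}f\bigr)+\sum_{k=1}^{t-1}\E\bigl[F^{t-k}_{\Gamma_k}(X_k)-F^{t-k}_{\Gamma_{k-1}}(X_k)\bigr].
\]
To the middle sum apply \eqref{eq-bilinear} with $g=h$. To the other terms apply Lemma~\ref{lem-holo}, and then the bound $\mu_k(|F_z^j|)\le1344\,\kappa\,b(k)e_j(f)$, which comes from \eqref{eq-energy}. The result is
\begin{equation}\label{eq-free}
|\mu_t(f)-\mu_0(f)|\le\Lambda b(0)e_t(f)+C\sum_{j<t}e_j(h)e_j(f)+\Lambda\sum_{k=1}^{t-1}\delta_kb(k)e_{t-k}(f).
\end{equation}

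Apply \eqref{eq-free} to $|f-\mu_0(f)|$. Every $e_j$ of this function is at most $\En(f)^{1/2}$, and its $\mu_0$-mean is at most $b(0)\En(f)^{1/2}$. Since $\sum_{j<t}e_j(h)\le C\sqrt t$, we find that $b$ satisfies \eqref{eq-volterra}. Finally, apply \eqref{eq-free} to $f=\one_A$, and use \eqref{eq-square} and Lemma~\ref{lem-gronwall}.
\end{proof}

To pass from stability to convergence, we use the argument of Roberts and Rosenthal \cite{RR} in the following form. Put
\[
\Delta_R(x)=\sup_{\gamma\in\Y}\|P_\gamma^R(x,\cdot)-\pi\|_{\TV},
\]
and let $D_n\in[0,1]$ be a $\G_{n+1}$-measurable upper bound for $\sup_x\|P_{\Gamma_{n+1}}(x,\cdot)-P_{\Gamma_n}(x,\cdot)\|_{\TV}$.

\begin{lem}\label{lem-RR}
Suppose that the identity in \eqref{eq-follow} holds at all states, and that $\Delta_R$ is measurable. Then for $0\le f\le1$,
\begin{equation}\label{eq-RR}
\bigl|\E[f(X_{n+R})\mid\G_n]-\pi(f)\bigr|\le\Delta_R(X_n)+R\sum_{i<R}\E[D_{n+i}\mid\G_n].
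\end{equation}
In particular, $\|\mu_n-\pi\|_{\TV}\to0$ provided that $D_n\to0$ in probability and
\begin{equation}\label{eq-contain}
\lim_{R\to\infty}\limsup_{n\to\infty}\E\Delta_R(X_n)=0.
\end{equation}
\end{lem}

\begin{proof}
Put $N_i=P_{\Gamma_n}^{R-i}f(X_{n+i})$ for $0\le i\le R$. Then $N_R=f(X_{n+R})$ and $|N_0-\pi(f)|\le\Delta_R(X_n)$. Also $|\E[N_{i+1}\mid\G_{n+i}]-N_i|\le D_n+\dots+D_{n+i-1}$. Summing over $i$ gives \eqref{eq-RR}, and taking expectations gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
Lemma~\ref{lem-holo}, applied to $z\mapsto w_z(x,y)$, gives
\begin{equation}\label{eq-lip}
\sup_x\|P_\gamma(x,\cdot)-P_{\gamma'}(x,\cdot)\|_{\TV}\le C|\gamma-\gamma'|.
\end{equation}
So we may take $D_n\to0$. By \eqref{eq-lip}, $\|P_\gamma^R(x,\cdot)-\pi\|_{\TV}$ is continuous in $\gamma$, and so $\Delta_R$ is measurable. This distance also decreases to $0$ in $R$, so Dini's theorem gives $\Delta_R(x)\downarrow0$ for every $x$.

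Let $\epsilon>0$. By hypothesis there is a time $k$ at which the singular part of $\mu_k$ has mass less than $\epsilon$. So there is a set $W$, contained in some $W_m$, such that $\mu_k(W)>1-\epsilon$ and $\mu_k$ has a bounded density on $W$. Conditionally on $X_k\in W$, the process shifted by $k$ satisfies the hypotheses of Lemma~\ref{lem-warm}. Hence, for $n\ge k$,
\[
\E\Delta_R(X_n)\le2\epsilon+C_\epsilon\sqrt{\pi(\Delta_R>\epsilon)}.
\]
Letting $R\to\infty$ and then $\epsilon\to0$ gives \eqref{eq-contain}, and Lemma~\ref{lem-RR} completes the proof.
\end{proof}

\section{Application to adaptive MCMC algorithms}\label{sec-mcmc}

Adaptive MCMC algorithms, such as that of Haario, Saksman and Tamminen \cite{HST}, tune their kernel using their own past output. Roberts and Rosenthal \cite{RR} proved convergence under two conditions. \emph{Diminishing adaptation} is the requirement that $D_n\to0$ in probability. \emph{Containment} is the requirement that the convergence times of $P_{\Gamma_n}$ from $X_n$ be bounded in probability, and it follows from \eqref{eq-contain}.

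On unbounded spaces, convergence is usually proved through drift conditions that hold simultaneously for the kernels, which for Metropolis algorithms are verified from assumptions on the tails of $\pi$ \cite{AM,AF,BRR,SV,BR}. Fort, Moulines and Priouret \cite{FMP} weakened containment by matching the speed of adaptation to the convergence rates of the kernels. Chimisov, {\L}atuszy\'nski and Roberts \cite{CLR} update the parameter only during visits to a given set and use the adapted kernel everywhere, under a local simultaneous geometric drift condition. Chotard \cite{Cho} recently proved convergence for continuous densities, taking boundedness in probability as a hypothesis. The results of \cite{CGL,RY} need no tail assumption, but they require bounded jumps and a fixed kernel outside $K$. Theorem~\ref{thm-free} and part (b) of the next theorem need none of these drift, tail, jump or fixed-kernel assumptions.

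\subsection{An adaptive MCMC theorem}

By an adaptive MCMC algorithm we mean a process as in Section~\ref{sec-setup} for which the identity in \eqref{eq-follow} also holds when $X_n\in K$. We add one local assumption.
\begin{itemize}
\item[(B4)] The functions $\Delta_R$ are measurable, and tend to $0$ pointwise on $\X$ and uniformly on $K$.
\end{itemize}
Under (B3), the pointwise convergence is equivalent to Harris ergodicity of each $P_\gamma$, as shown above.

\begin{thm}\label{thm-mcmc}
Consider an adaptive MCMC algorithm satisfying \textup{(B1)}, \textup{(B4)} and diminishing adaptation.
\begin{itemize}
\item[\textup{(a)}] If $P_\gamma(x,\cdot)=P(x,\cdot)$ for all $\gamma$ and all $x\notin K$, then $\|\mu_n-\pi\|_{\TV}\to0$.
\item[\textup{(b)}] If \textup{(B2)}, \textup{(B3)} and \eqref{eq-speed} hold for some $c<\infty$, then $\|\mu_n-\pi\|_{\TV}\to0$ if and only if $\P(\Rec)=1$. This is always so when $c\le c_0$.
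\item[\textup{(c)}] If in \textup{(b)} we also have $D_n\to0$ a.s., then for every bounded $f$,
\[
\frac1N\sum_{n=1}^Nf(X_n)\to\pi(f)\qquad\text{a.s.\ on }\Rec.
\]
\end{itemize}
\end{thm}

For $\X=\R^d$, part (a) contains Theorem 21 of \cite{CGL}. Indeed, under its hypotheses (B1) holds for $K_D$ by Remark~\ref{rem-old} and \cite[Proposition 6]{CGL}, and (B4) holds by \cite[Lemma 24]{CGL} and Dini's theorem.

\begin{proof}
Fix $\epsilon>0$, and let $A_R=\{\Delta_R>\epsilon\}$, so that $\Delta_R\le\epsilon+\one_{A_R}$. By (B4), $\pi(A_R)\to0$, and $A_R\subseteq K^c$ for large $R$. So \eqref{eq-contain} follows from Proposition~\ref{prop-fixed} in case (a), and from Theorem~\ref{thm-main}(b) in case (b) when $\P(\Rec)=1$. Lemma~\ref{lem-RR} then gives convergence. The last sentence of (b) follows from Theorem~\ref{thm-main}(a).

Conversely, suppose that $\|\mu_n-\pi\|_{\TV}\to0$. Let $G_m$ be the event that $X_k\notin K$ for all $k\ge m$. By L\'evy's zero--one law, $\P(X_{n+R}\in K\mid\G_n)\to0$ a.s.\ on $G_m$. Integrate \eqref{eq-RR} with $f=\one_K$ over $G_m$, and let $n\to\infty$. This gives $\pi(K)\P(G_m)\le\pi(\Delta_R)$. Letting $R\to\infty$ shows that $\P(G_m)=0$ for all $m$, so $\P(\Rec)=1$.

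For (c), we may assume that $0\le f\le1$. Suppose that $\xi_n$ is uniformly bounded and $\G_{n+R}$-measurable. Then the averages of $\xi_n-\E[\xi_n\mid\G_n]$ tend to $0$ a.s., because these are martingale differences along each residue class modulo $R$. Apply this to $\xi_n=f(X_{n+R})$ and to $\xi_n=D_{n+i}$, $i<R$. By \eqref{eq-RR} and Theorem~\ref{thm-main}(b), for large $R$ we get, a.s.\ on $\Rec$,
\[
\limsup_N\Bigl|\frac1N\sum_{n\le N}f(X_n)-\pi(f)\Bigr|\le\limsup_N\frac1N\sum_{n\le N}\Delta_R(X_n)\le\epsilon+C\sqrt{\pi(A_R)}.
\]
Now let $R\to\infty$, and then let $\epsilon\to0$ along a sequence.
\end{proof}

\subsection{Adaptive Metropolis algorithms}

Let $\pi$ be any probability density on $\R^d$, and let $\X=\{\pi>0\}$. Let $\Y$ be a compact set of positive-definite $d\times d$ matrices, viewed as a subset of $\R^{d(d+1)/2}$. Let $P_\Sigma$ be the random-walk Metropolis kernel whose increments have density $q_\Sigma$, where $q_\Sigma$ is one of the following:
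\begin{itemize}
\item[(i)] the centred Student density with scale matrix $\Sigma$ and a fixed number $\nu>0$ of degrees of freedom;
\item[(ii)] the density of $(1-\alpha)N(0,\Sigma)+\alpha N(0,\Sigma_*)$, where $0<\alpha<1$ is fixed and $\Sigma_*-\Sigma$ is positive definite for every $\Sigma\in\Y$.
\end{itemize}
Proposition~\ref{prop-counter}(b) shows that the wide component in (ii) cannot be omitted from part (a) below.

\begin{cor}\label{cor-am}
There is $c_0>0$, depending only on the proposal family, such that the following hold for any rule of choosing the matrices $\Sigma_n\in\Y$ from the history up to time $n$.
\begin{itemize}
\item[\textup{(a)}] If $|\Sigma_n-\Sigma_{n-1}|\le c_0/n$ for all $n\ge n_0$, then $\|\mu_n-\pi\|_{\TV}\to0$, for every target density and every starting point in $\X$.
\item[\textup{(b)}] Let $\pi$ be bounded away from $0$ and $\infty$ on bounded sets, and let $K$ be a ball containing the starting point. Suppose that $|\Sigma_n-\Sigma_{n-1}|\to0$ a.s., and that $|\Sigma_n-\Sigma_{n-1}|\le c_0/n$ whenever $n\ge n_0$ and $X_n\notin K$. Then $\|\mu_n-\pi\|_{\TV}\to0$, and the strong law of large numbers holds for every bounded function.
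\end{itemize}
\end{cor}

For example, (b) allows any diminishing adaptation during visits to $K$, with the matrix simply held at its current value between visits.

\begin{proof}
Since $q_\Sigma>0$, each $P_\Sigma$ is irreducible and aperiodic, and hence Harris ergodic \cite{Tie}. It is reversible, and we check nonnegativity as in \cite{Bax}. For bounded real $f$, put $f_s=f\one_{\pi>s}$. Discarding the rejection term,
\[
\langle P_\Sigma f,f\rangle\ge\iint f(x)f(y)\min\{\pi(x),\pi(y)\}q_\Sigma(x-y)\,dx\,dy=\int_0^\infty\!\!\iint f_s(x)f_s(y)q_\Sigma(x-y)\,dx\,dy\,ds.
\]
This is nonnegative because $q_\Sigma$, as a mixture of centred Gaussians, has a nonnegative Fourier transform. So (B2) holds.

For (B3), fix $\Sigma_0\in\Y$, and put $q=q_{\Sigma_0}$ and $w_z(x,y)=q_z(y-x)/q(y-x)$. The formula for $q_z$ is holomorphic for complex symmetric matrices $z$ near $\Y$, since $\det z$ has a holomorphic square root on the convex set where $\operatorname{Re}z$ is positive definite. Given $\eta>0$, for $z$ close enough to $\Sigma\in\Y$ we have $\operatorname{Re}(v^Tz^{-1}v)\ge v^T\Sigma^{-1}v-\eta|v|^2$. For small $\eta$, it follows that $|q_z(v)|$ is bounded by a constant times $(1+|v|^2)^{-(\nu+d)/2}$ in case (i), and by a constant times the $N(0,\Sigma_*)$ density in case (ii). The matching lower bounds hold uniformly for $z\in\Y$. So (B3) holds with $\kappa$ and $\rho$ independent of $\pi$.

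(a) At the starting point $x_0$, each proposal is accepted with probability at least $\kappa^{-1}P(x_0,\X\setminus\{x_0\})>0$. An accepted move has probability zero of landing in a given $\pi$-null set. So the mass of the singular part of $\mu_n$ tends to $0$, and Theorem~\ref{thm-free} applies.

(b) We verify the hypotheses of Theorem~\ref{thm-mcmc}, allowing constants to depend on $\pi$ and $K$. By \eqref{eq-lip}, we may take $D_n\to0$ a.s. For $x\in K$ and $y\ne x$,
\begin{equation}\label{eq-exit}
P_\Sigma(x,dy)\le Cq(y-x)\min\{1,\pi(y)\}\,dy.
\end{equation}
The measure $\int_K\pi(dx')P(x',\cdot)$ dominates a multiple of Lebesgue measure on the unit neighbourhood of $K$. So for $x\in K$,
\[
\int_K\pi(dx')P^2(x',dy)\ge C^{-1}\min\{1,\pi(y)\}\Bigl(\int_{|v|<1}q(y-x-v)\,dv\Bigr)dy.
\]
For both families, $q(v'+v)+q(v'-v)\ge C^{-1}q(v')$ when $|v|<1$. This is immediate for the Student density, and for a Gaussian it follows from $\cosh\ge1$. The inner integral is therefore at least $C^{-1}q(y-x)$. Comparing with \eqref{eq-exit} gives (B1) with $r=2$.

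Finally, from $x\in K$ a proposal is accepted with probability at least some $a>0$, uniformly in $x$ and $\Sigma$. By \eqref{eq-exit}, the law of the first accepted move is at most $C\pi$. Conditioning on the time and location of that move gives $\Delta_{2R}(x)\le(1-a)^R+C\pi(\Delta_R)$, which tends to $0$. So (B4) holds.
\end{proof}

\begin{rem}
Corollary~\ref{cor-am} does not cover the unmodified algorithm of \cite{HST}, whose proposals are purely Gaussian and whose covariance matrices are not confined to a compact set. We do not settle its convergence for general targets.
\end{rem}

\subsection{Adaptive Gibbs samplers}

Let $\pi$ be a distribution on a product of $d$ spaces, and let $G_i$ resample the $i$th coordinate from its conditional distribution. Fix $0<\epsilon<1/d$. Let $\Y$ be the set of probability vectors with all entries at least $\epsilon$, and put $P_\gamma=\sum_i\gamma_iG_i$. Earlier convergence results for adaptive selection probabilities assume, for example, uniform ergodicity \cite{LRR} or geometric ergodicity \cite{CLR}. At speed $c_0/n$, no rate of convergence is needed.

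\begin{cor}\label{cor-gibbs}
There is $c_0=c_0(d,\epsilon)>0$ with the following property. If each $P_\gamma$ is Harris ergodic, $\mu_0\ll\pi$, and $|\Gamma_n-\Gamma_{n-1}|\le c_0/n$ for all $n\ge n_0$, then the adaptive random-scan Gibbs sampler satisfies $\|\mu_n-\pi\|_{\TV}\to0$.
\end{cor}

\begin{proof}
Each $G_i$ is an orthogonal projection in $L^2(\pi)$, so (B2) holds. For (B3), let $\gamma_0$ be uniform. Put $w_z(x,y)=d\cdot z_i$ if $x$ and $y$ differ in coordinate $i$ only, and $w_z(x,y)=1$ for all other pairs. Now apply Theorem~\ref{thm-free}.
\end{proof}

\end{document}
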